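\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[defi]{Remark}
\newtheorem{exam}[defi]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\sm}{\setminus}
\newcommand{\rle}{\trianglelefteq}
\newcommand{\rge}{\trianglerighteq}
\newcommand{\rlt}{\vartriangleleft}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\zero}{\mathbf{0}}

\title{The generalized Baues problem for finite and affine permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

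\maketitle

\begin{abstract}
To a finite or affine permutation $w$ and an integer $k\ge1$ we attach a poset
$\Om_k(w)$ of subdivisions. For the longest element of $S_n$ it is the poset of
zonotopal subdivisions of the $k$-dimensional cyclic zonotope.
We solve the generalized Baues problem for all $w$ and $k$: the poset of proper
subdivisions is contractible or has the homotopy type of a sphere, and a pattern
avoidance condition decides which.
It follows that squares and $(2k+4)$-gons generate all cycles of flips, and that
the subdivisions satisfy an Euler relation.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix positive integers $n$ and $k$.
The \textit{higher Bruhat order} $B(n,k)$ of Manin and Schechtman \cite{MS} is the
weak order on $S_n$ when $k=1$, and an order on the commutation classes of reduced
words for the longest element $w_0$ when $k=2$.
Ziegler \cite{Zie} described its elements as consistent assignments of signs to the
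$(k+1)$-subsets of $\{1,\dots,n\}$, and thereby as tilings of the cyclic zonotope
$Z(n,k)$ by cubes. If the sign $0$ is admitted as well, one obtains all zonotopal
subdivisions of $Z(n,k)$, ordered by refinement.

In this paper we replace $w_0$ by an arbitrary finite or affine permutation and
determine the homotopy type of the resulting poset of subdivisions
(Theorems \ref{theo:contractible} and \ref{theo:Baues}).
The proof removes one inversion at a time and controls the fibers of this
operation by taking maxima and minima of sign vectors.

Asking for the homotopy type of a poset of subdivisions is known as the
\textit{generalized Baues problem}. It goes back to Billera, Kapranov and Sturmfels
\cite{BKS}; see \cite{Rei} for a survey.
For general zonotopes the poset need not even be connected, as Liu \cite{Liu} showed.
For $Z(n,k)$ the proper subdivisions form a homotopy sphere of dimension $n-k-1$,
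by work of Sturmfels and Ziegler \cite{SZ}; see also Athanasiadis \cite{Ath}.

For permutations other than $w_0$ the situation is as follows.
\begin{itemize}
\item \textit{Low dimensions.}
For $k=1$ the subdivisions are the faces of the permutohedron, or of its affine
analogue, that lie in a lower weak interval.
For $k=2$ and $w\in S_n$ they are the zonotopal tilings of the polygon of Elnitsky
\cite{Eln}. Tenner \cite{Ten} proved that these have a greatest element exactly when
$w$ avoids $4231$, $4312$ and $3421$.
The topology in these two cases is governed by that of weak intervals and their
cellular strings \cite{BKS,Bj92}.

\item \textit{Higher dimensions.}
Questions of Elias \cite{Eli} led Hothem \cite{Hot} and Billey, Chau and Liu
\cite{BCL} to higher Bruhat orders for arbitrary permutations.
For $w\in S_n$ these orders have a least and a greatest element, so the finest
subdivisions are connected by flips.
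For affine permutations the theory is established in \cite{BCL} for $k=2$, and its
extension to larger $k$ is conjectured there.
\end{itemize}
For $k\ge3$ and general $w$ we know of no earlier result that goes beyond
connectivity, and in the affine case connectivity itself does not appear in the
literature.

\subsection{Main results}\label{sect:results}

Let $w$ be an affine permutation of period $n$. Its inversions are the edges of a
graph on $\Z$, and $I_m$ denotes the set of cliques of size $m$ in this graph.
Each $X\in I_{m+1}$ has a \textit{packet} $P(X)$, the list of its $m$-subsets in
lexicographic order. Two cliques that differ in one element, and whose union is not
a clique, are joined by an \textit{arrow}; its direction is specified in
Section \ref{sect:cliques}.
We order the signs by $-<0<+$, and call a sequence of signs \textit{regular} if it
is weakly monotone and has either at most one zero or only zeros.

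\begin{defi}\label{defi:subdivision}
A \textit{$k$-subdivision} of $w$ is a map $\sigma\colon I_{k+1}\to\{-,0,+\}$,
invariant under translation by $n$, such that
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $\sigma$ is regular along $P(X)$ for every $X\in I_{k+2}$;
\item $\sigma(X)=-$ or $\sigma(X')=+$ for every arrow $X\to X'$ in $I_{k+1}$.
\end{enumerate}
We say that $\sigma'$ \textit{refines} $\sigma$, and write $\sigma'\rle\sigma$, if
$\sigma'(X)=\sigma(X)$ whenever $\sigma(X)\ne0$.
The poset of $k$-subdivisions is denoted by $\Om_k(w)$.
A subdivision is \textit{proper} if it is not the zero map $\zero$.
\end{defi}

The first theorem also allows us to prescribe the sign $+$ on any set of cliques.

\begin{theo}\label{theo:contractible}
Let $w$ be an affine permutation, $k\ge1$, and $U\subset I_{k+1}$ any subset
invariant under translation by $n$. Then the poset
\[
\Om_k(w,U)=\{\sigma\in\Om_k(w)\mid \sigma(X)=+\text{ for all }X\in U\}
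\]
is contractible. In particular $\Om_k(w)$ is contractible.
\end{theo}

Let $\Pi_k$ be the set of the $k+1$ patterns obtained from $(k+2,k+1,\dots,1)$ by
exchanging two adjacent entries. For instance $\Pi_2=\{3421,4231,4312\}$.
The second theorem is the answer to the Baues problem.

\begin{theo}\label{theo:Baues}
Let $w$ be an affine permutation and $k\ge1$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $w$ contains a pattern from $\Pi_k$, then the poset of proper
$k$-subdivisions of $w$ is contractible.
\item Otherwise it is homotopy equivalent to the sphere $S^{d-1}$, where
$d=\sum_Q(|Q|-k)$ and $Q$ runs over the maximal cliques of size greater than $k$,
up to translation.
\end{enumerate}
\end{theo}

A \textit{tile} of a subdivision $\sigma$ is a clique $Q$ with $|Q|>k$, maximal with
the property that $\sigma$ vanishes on all $(k+1)$-subsets of $Q$.
Put $d(\sigma)=\sum_Q(|Q|-k)$, the sum being over the tiles up to translation.
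The \textit{flip graph} has the subdivisions with $d=0$ as vertices and those with
$d=1$ as edges. A subdivision with $d=2$ determines a square or a $(2k+4)$-gon in
this graph.

\begin{coro}\label{coro:applications}
For every affine permutation $w$ and every $k\ge1$:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The flip graph is connected, and it becomes simply connected when these squares
and $(2k+4)$-gons are filled in.
\item $\sum_{\sigma\in\Om_k(w)}(-1)^{d(\sigma)}=1$.
\end{enumerate}
\end{coro}

\begin{rema}
The subdivisions without zeros are determined by the sets $\sigma^{-1}(-)$.
If $w\in S_n$ or $k\le2$, these are the consistent sets of \cite{BCL}, up to
replacing $w$ by $w^{-1}$.
For affine $w$ and $k\ge3$, consistency in \cite{BCL} involves further congruence
relations, which translate several entries of a clique at once. We do not impose
those relations, so we do not claim to settle the conjecture of \cite{BCL} as it is
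stated there. Our theorems concern the refinement order; they do not determine the
homotopy type of the higher Bruhat order itself.
\end{rema}

The paper has four further sections.
Section \ref{sect:prel} fixes the notation for cliques and subdivisions and states
the tools from poset topology that we use.
Section \ref{sect:cuts} studies \textit{cuts}, which are the ways of adding a largest
vertex to a subdivision of a finite set.
Its main statement is Proposition \ref{prop:fiber}, on the fibers of a map that
forgets some of the signs.
Theorem \ref{theo:contractible} is proved in Section \ref{sect:proof1}, and
Theorem \ref{theo:Baues} and Corollary \ref{coro:applications} in
Section \ref{sect:proof2}.

\section{Preliminaries}\label{sect:prel}

\subsection{Affine permutations and cliques}\label{sect:cliques}

An \textit{affine permutation} is a bijection $w\colon\Z\to\Z$ with
$w(x+n)=w(x)+n$ for all $x$ and $\sum_{x=1}^n(w(x)-x)=0$.
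Elements of $S_n$ are extended periodically. The word \textit{translate} always
refers to a multiple of $n$.

For integers $x<y$ we write $x\sim y$ and $y\sim x$ if $w(x)>w(y)$, and $x\prec y$
if $w(x)<w(y)$. The pairs $x\sim y$ are the \textit{inversions}. There are finitely
many of them up to translation, and their number is the length $\ell(w)$.
Every integer therefore has finitely many neighbors, and $x\prec x+n$.

A \textit{clique} is a set $X=\{x_1<\dots<x_m\}$ with $w(x_1)>\dots>w(x_m)$.
Its elements are distinct modulo $n$. Its packet is
\[
P(X)=(X\sm\{x_m\},\ X\sm\{x_{m-1}\},\ \dots,\ X\sm\{x_1\}).
\]
We write $Zx$ for $Z\cup\{x\}$ when $x$ is larger than all elements of $Z$.
Thus $P(Zx)$ consists of $Z$ followed by the sets $Yx$, with $Y$ running through
$P(Z)$. For $A\subset\Z$, let $I_m(A)$ be the set of $m$-cliques contained in $A$.

Suppose that $Y\cup\{x\}$ and $Y\cup\{x'\}$ are cliques and $x\prec x'$.
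No $y\in Y$ lies between $x$ and $x'$, since that would give $w(x)>w(y)>w(x')$.
So $x$ and $x'$ occupy the same position. Let $p$ be the number of elements of $Y$
above them. The \textit{arrow} between the two cliques is
\[
Y\cup\{x\}\to Y\cup\{x'\}\quad\text{if $p$ is even},\qquad
Y\cup\{x'\}\to Y\cup\{x\}\quad\text{if $p$ is odd}.
\]
These are the quasi-inversion relations of \cite{BCL}, except that we allow
$x\equiv x'\pmod n$. Two consequences will be used repeatedly:
\begin{equation}\label{eq:arrows}
Zx\to Zx'\iff x\prec x',\qquad\qquad Zb\to Z'b\iff Z'\to Z,
\end{equation}
whenever the sets involved are cliques.

\subsection{Subdivisions}

For a finite set $A\subset\Z$, a \textit{$k$-subdivision of $A$} is a map
$I_{k+1}(A)\to\{-,0,+\}$ satisfying (S1) and (S2) for the cliques in $A$.
No periodicity is required here. A $k$-subdivision of $w$ restricts to one of $A$.
The constant map $+$ is always a subdivision.

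\begin{exam}
Let $k=2$ and $w=4231$. There are two $3$-cliques up to translation, and they are
joined by the arrow $\{1,3,4\}\to\{1,2,4\}$. Listing the signs in this order,
$\Om_2(w)$ is the path
\[
(+,+)\rlt(0,+)\vartriangleright(-,+)\rlt(-,0)\vartriangleright(-,-).
\]
For $w=4321$ there is one packet and no arrow. The proper subdivisions are the
nonzero regular sequences of length $4$, and they form the boundary of an octagon.
\end{exam}

\begin{lemm}\label{lemm:refine}
Let $\sigma\in\Om_k(w)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $\sigma'$ be a translation-invariant sign map that agrees with $\sigma$
wherever $\sigma\neq0$. Then $\sigma'$ satisfies \textup{(S2)}, and it is regular
along every packet on which $\sigma$ is not identically zero.
\item For $\sigma_1\in\Om_k(w)$, let $\sigma\circ\sigma_1$ be equal to $\sigma$
where $\sigma\ne0$ and to $\sigma_1$ elsewhere. Then
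$\sigma\circ\sigma_1\in\Om_k(w)$ and $\sigma\circ\sigma_1\rle\sigma$.
\end{enumerate}
\end{lemm}
\begin{proof}
Each instance of (S2) holds because of a nonzero value of $\sigma$, which $\sigma'$
shares. A regular sequence with exactly one zero stays regular when that zero is
changed. This gives (1), and (2) follows.
\end{proof}

On a single sign, refinement is the order $\pm\rlt0$. Checking the three possible
values of the other argument shows that
\begin{equation}\label{eq:maxmin}
\text{$\max$ and $\min$ are order-preserving for $\rle$ in each argument.}
\end{equation}

\subsection{Poset topology}

Topological statements about a finite poset refer to its order complex. We use the
following standard results.

\vspace{2mm}
\noindent\textit{Order homotopy} \cite[1.3]{Qui}.
Order-preserving maps $f,f'\colon P\to Q$ with $f(p)\le f'(p)$ for all $p$ are
homotopic.

\vspace{2mm}
\noindent\textit{Fiber lemma} \cite[Proposition 1.6]{Qui}.
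An order-preserving map $f\colon P\to Q$ is a homotopy equivalence if all
$f^{-1}(Q_{\le q})$ are contractible. The same holds with $Q_{\ge q}$ in place of
$Q_{\le q}$.

\vspace{2mm}
\noindent\textit{Local criterion.}
Let $g\colon P\to Q$ be order-preserving and $P'\subset P$. If the inclusion
$P'\cap g^{-1}(Q_{\ge q})\subset g^{-1}(Q_{\ge q})$ is a homotopy equivalence for
every $q\in g(P)$, then so is $P'\subset P$.
This is \cite[Theorems 2 and 6]{McC}, applied to the cover of $P$ by the upper sets
$g^{-1}(Q_{\ge q})$. That cover is basis-like, because every member containing $p$
contains the member indexed by $g(p)$.

\vspace{2mm}
\noindent\textit{Products} \cite[Proposition 1.9]{Qui}.
If $P$ and $Q$ have greatest elements, then $(P\times Q)\sm\{\hat1\}$ is homotopy
equivalent to the join of $P\sm\{\hat1\}$ and $Q\sm\{\hat1\}$.

\section{Properties of cuts}\label{sect:cuts}

In Sections \ref{sect:time} and \ref{sect:boxes}, $A$ is a finite subset of $\Z$ and
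$\rho$ is a $k$-subdivision of $A$.

\begin{defi}
A \textit{cut} of $\rho$ is a map $\nu\colon I_k(A)\to\{-,0,+\}$ such that
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item for every $X\in I_{k+1}(A)$, the sequence consisting of $\rho(X)$ followed by
the values of $\nu$ along $P(X)$ is regular;
\item $\nu(Z)=+$ or $\nu(Z')=-$ for every arrow $Z\to Z'$ in $I_k(A)$.
\end{enumerate}
\end{defi}

Suppose that $b$ is larger than, and adjacent to, all elements of $A$.
By \eqref{eq:arrows}, the cuts of $\rho$ are exactly the maps $Z\mapsto\sigma(Zb)$,
where $\sigma$ is a $k$-subdivision of $A\cup\{b\}$ extending $\rho$.

Condition (K1) can be put in the same form as (K2). Write $Z\Rightarrow Z'$ in each
of the following cases:
\begin{itemize}
\item $Z\to Z'$ is an arrow;
\item $Z'$ directly follows $Z$ in a packet $P(X)$ with $\rho(X)=+$;
\item $Z$ directly follows $Z'$ in a packet $P(X)$ with $\rho(X)=-$.\end{itemize}
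Then $\nu$ is a cut if and only if
\begin{equation}\label{eq:cut}
\begin{gathered}
\text{$\nu(Z)=+$ or $\nu(Z')=-$ whenever $Z\Rightarrow Z'$, and}\\
\text{$\nu$ is constant on $P(X)$ whenever $\rho(X)=0$.}
\end{gathered}
\end{equation}
It follows that the pointwise maximum and the pointwise minimum of two cuts are
cuts. It also follows that a cut remains a cut when all its zeros are changed to $+$.

\subsection{Time functions}\label{sect:time}

A \textit{time function} for $\rho$ is a map $t\colon I_k(A)\to\R$ such that
$t(Z)<t(Z')$ whenever $Z\Rightarrow Z'$, and such that $t$ is constant on $P(X)$
whenever $\rho(X)=0$.

\begin{rema}
When $\rho$ has no zeros, the next lemma is known: see Ziegler \cite{Zie} and Felsner
and Weil \cite{FW} for $w_0$, and \cite{Hot,BCL} for other finite permutations.
We need it with zeros allowed. The proof is the usual deletion of the largest
element.
\end{rema}

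\begin{lemm}\label{lemm:time}
Every $k$-subdivision $\rho$ of a finite set $A$ has a time function.
\end{lemm}
\begin{proof}
We use induction on $|A|$, for all $k$ at once. It is convenient to include $k=0$,
where $\rho$ is any sign map on the elements of $A$, the only clique in $I_0$ is
empty, and any function is a time function.
Let $k\ge1$ and $A\neq\emptyset$. Put $m=\max A$, $A'=A\sm\{m\}$ and
$N=\{z\in A'\mid w(z)>w(m)\}$. For $Z\in I_k(A')$ define
\[
\nu(Z)=\begin{cases}\rho(Zm)&\text{if $Z\subset N$},\\ +&\text{otherwise.}\end{cases}
\]

\noindent\textit{Claim.} $\nu$ is a cut of $\rho|_{A'}$.

\vspace{1mm}
\noindent\textit{Proof of Claim.}
The conditions for cliques inside $N$ hold because $\rho$ is a subdivision.
In any clique of $A'$, the elements outside $N$ come last.
So an arrow joining a clique inside $N$ to one not inside $N$ has the form
$Yy\to Yz$ with $y\notin N$ and $z\in N$. Its source has the value $+$, and (K2)
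follows.
If $X\in I_{k+1}(A')$ is not inside $N$, then $\nu=+$ along $P(X)$, except possibly
at the first term, when $X=Zy$ and $Z\subset N$. In that case $Zy\to Zm$ is an arrow,
so $\rho(X)=-$ or $\nu(Z)=+$. Either way $(\rho(X),\nu(Z),+,\dots,+)$ is regular.
This proves the claim.

\vspace{1mm}
By (K1) and (K2), the restriction of $-\nu$ to $I_k(N)$ is a $(k-1)$-subdivision of
$N$. By induction there are time functions $t'$ for $\rho|_{A'}$ and $t''$ for this
subdivision, and we may assume that both take values in $(0,1)$.
For $Y\in I_{k-1}(N)$ and $Z\in I_k(A')$ set
\[
t(Ym)=-t''(Y),\qquad
t(Z)=\begin{cases}
t'(Z)-2&\text{if $\nu(Z)=+$},\\
\text{the common value of $-t''$ on $P(Z)$}&\text{if $\nu(Z)=0$},\\
t'(Z)+2&\text{if $\nu(Z)=-$}.
\end{cases}
\]
The cliques with $\nu=+$ thus come first and those with $\nu=-$ come last.

By the Claim and \eqref{eq:cut}, $t$ increases along the relations $\Rightarrow$ of
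$\rho|_{A'}$. It is constant on each packet $P(X)$ with $X\subset A'$ and
$\rho(X)=0$. Indeed, $\nu$ is constant there, and if its value is $0$ we use that any
two terms of $P(X)$ share a $(k-1)$-subset.
Along $P(Zm)$, the function $t$ is strictly increasing, constant or strictly
decreasing according as $\nu(Z)=\rho(Zm)$ is $+$, $0$ or $-$.
An arrow $Ym\to Y'm$ comes from an arrow $Y'\to Y$, so $t(Ym)<t(Y'm)$.
The remaining arrows are $Yy\to Ym$ with $y\notin N$, and for these $\nu(Yy)=+$.
Hence $t$ is a time function.
\end{proof}

\begin{coro}\label{coro:sweep}
There are cuts $\chi_0,\dots,\chi_r$ of $\rho$ such that $\chi_0$ is constantly $-$,
$\chi_r$ is constantly $+$, and consecutive ones are comparable under $\rle$.
\end{coro}
\begin{proof}
For a time function $t$ and $s\in\R$, the map $Z\mapsto\sgn(s-t(Z))$ is a cut by
\eqref{eq:cut}. Let $s$ run in increasing order through the values of $t$ and through
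one point of each complementary interval.
\end{proof}

\subsection{Sets of cuts with prescribed bounds}\label{sect:boxes}

\begin{lemm}\label{lemm:box}
For each $Z\in I_k(A)$ let $J_Z$ be an interval of the chain $-<0<+$.
Let $\mathcal N$ be the set of cuts $\nu$ of $\rho$ with $\nu(Z)\in J_Z$ for all $Z$,
ordered by $\rle$. If $\mathcal N$ is nonempty, then it is contractible.
\end{lemm}
\begin{proof}
Fix $\nu^*\in\mathcal N$. With $\chi_i$ as in Corollary \ref{coro:sweep}, put
\[
h_i(\nu)=\max\bigl(\nu,\min(\nu^*,\chi_i)\bigr),\qquad
h'_i(\nu)=\max\bigl(\nu^*,\min(\nu,\chi_i)\bigr).
\]
These are cuts, and their value at $Z$ lies between $\nu(Z)$ and $\nu^*(Z)$.
So $h_i$ and $h'_i$ map $\mathcal N$ to itself.
By \eqref{eq:maxmin} they are order-preserving, and maps with consecutive indices are
comparable. Hence $\mathrm{id}=h_0\simeq h_r=h'_r\simeq h'_0$, and $h'_0$ is
constant.
\end{proof}

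\subsection{Forgetting signs}\label{sect:forget}

We return to an affine permutation $w$.
Call an integer $b$ \textit{terminal} if it has no neighbor larger than itself.
Translates of a terminal integer are terminal, and a terminal integer is the last
element of every clique that contains it.

Fix a terminal $b$ with set of neighbors $N(b)$, and let $A$ be an initial segment of
$N(b)$ in the usual order of $\Z$. No element of $N(b)$ is terminal.
Call a $(k+1)$-clique \textit{free} if it is a translate of $Zb$ for some
$Z\in I_k(A)$. Such a $Z$ is unique. Let $g$ be the restriction of a subdivision to
the cliques that are not free, and order the image $g(\Om_k(w))$ by $\rle$.

No clique inside $N(b)$ is free. So an element $q$ of the image restricts to a
$k$-subdivision $q|_A$ of $A$. A subdivision $\sigma\in g^{-1}(q)$ is determined by
the map $Z\mapsto\sigma(Zb)$ on $I_k(A)$, which is a cut of $q|_A$. We call it the
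\textit{cut of $\sigma$}.

Up to translation, a packet containing a free clique is $P(Xb)$ with
$X\in I_{k+1}(N(b))$. There are two types:
\begin{enumerate}[label=(\Roman*)]
\item $X\subset A$. Then (S1) for this packet is condition (K1) for $X$.
\item $X=Zy$ with $Z\subset A$ and $y\notin A$. Then the packet begins with $Zy$ and
$Zb$, and $Zb$ is its only free term.
\end{enumerate}

The next proposition verifies the local condition in Babson's form of the fiber
lemma, which is also the tool used in \cite{SZ}.

\begin{prop}\label{prop:fiber}
Let $\Gamma\subset\Om_k(w)$ be closed under refinement, and let
$q\in g(\Om_k(w))$. Then the inclusion
\[
\{\sigma\in\Gamma\mid g(\sigma)=q\}\ \subset\ \{\sigma\in\Gamma\mid g(\sigma)\rge q\}
\]
is a homotopy equivalence.
\end{prop}
\begin{proof}
Let $\sigma\in\Gamma$ with $g(\sigma)\rge q$. By the fiber lemma it suffices to show
that
\[
L=\{\sigma'\in\Om_k(w)\mid\sigma'\rle\sigma,\ g(\sigma')=q\}
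\]
is contractible. Write $q=g(\sigma_1)$. Then $\sigma\circ\sigma_1\in L$ by
Lemma \ref{lemm:refine}(2), so $L$ is nonempty.

Take a cut $\nu$ of $q|_A$ with $\nu(Z)=\sigma(Zb)$ whenever $\sigma(Zb)\ne0$, and
let $\sigma'$ be the sign map assembled from $q$ and $\nu$.
It satisfies (S2) by Lemma \ref{lemm:refine}(1). It satisfies (S1) for packets
without a free term because $\sigma_1$ does, and for packets of type (I) because
$\nu$ is a cut.
In a packet of type (II), all terms but the second are given by $q$ and form a
regular sequence. If the first and third terms are nonzero and opposite, any second
term makes the whole sequence regular. Otherwise exactly one value does.

Thus $L$ is isomorphic to the set of cuts of $q|_A$ with certain values prescribed.
Lemma \ref{lemm:box} applies.
\end{proof}

\section{Proof of Theorem \ref{theo:contractible}}\label{sect:proof1}

\subsection{Outline}

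We use induction on $\ell(w)$. If $\ell(w)=0$, then $I_{k+1}$ is empty and
$\Om_k(w,U)$ is a point. For $\ell(w)>0$ there are four steps.
\begin{enumerate}[label=Step \arabic*.]
\item We choose an inversion $\{a,b\}$ with $b$ terminal and $w(a)=w(b)+1$.
Let $E$ be the set of $(k+1)$-cliques containing a translate of $\{a,b\}$.
\item We construct a cut $\nu^*$ that copies the signs of the vertex $a$ and has the
value $+$ on the cliques containing $a$.
\item Raising the signs at $b$ up to $\nu^*$ shows that
$\Om_k(w,U\cup E)\subset\Om_k(w,U)$ is a homotopy equivalence.
\item We identify $\Om_k(w,U\cup E)$ with $\Om_k(w',U\sm E)$, where $w'$ is obtained
from $w$ by removing the inversion.
\end{enumerate}

\begin{rema}
For a finite permutation one can delete the vertex $n$ in a single step.
For an affine permutation, arrows between the translates of $b$ tie together
different values of a cut, and Lemma \ref{lemm:box} does not apply to an entire
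fiber. This is why we remove only one inversion. In Step 3 the signs at $a$ separate
those at $b$ from those at its translates.
\end{rema}

\subsection{The induction step}

\subsubsection{Step 1}

\begin{lemm}
If $\ell(w)>0$, there are $a<b$ with $b$ terminal and $w(a)=w(b)+1$.
\end{lemm}
\begin{proof}
Terminal integers exist: take the $y\ge0$ that minimizes $w(y)$.
Since $\ell(w)>0$, not every integer is terminal.
By periodicity there are a terminal $b$ and a non-terminal $a$ with $w(a)=w(b)+1$.
If $a>b$, then every $y>a$ would satisfy $w(y)>w(b)$, hence $w(y)>w(a)$, and $a$
would be terminal. So $a<b$.
\end{proof}

Fix such $a$ and $b$. The neighbors of $b$ are the $z<b$ with $w(z)\ge w(a)$. Hence
\[
N(b)=C\sqcup\{a\}\sqcup D,\qquad C=\{z<a\mid z\sim a\},\qquad
D=\{y\mid a<y<b,\ a\prec y\}.
\]
The set $C$ consists of the common neighbors of $a$ and $b$.
We apply Section \ref{sect:forget} to the initial segment $A=C\cup\{a\}$.
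The members of $E$ are the translates of the cliques $Yab$ with $Y\in I_{k-1}(C)$.
All of them are free.

\begin{lemm}\label{lemm:out}
Let $Z\in I_k(A)$ and let $Zb\to X'$ be an arrow. Then one of the following holds.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $X'=Z'b$ with $Z'\in I_k(A)$. If $a\in Z$, then also $a\in Z'$.
\item $X'=Zy$ with $b\prec y$. In this case $Z\subset C$, and $Za\to Zy$ is an arrow.
\end{enumerate}
\end{lemm}
\begin{proof}
Suppose first that the arrow replaces some $z\in Z$ by $y\in N(b)$.
If $y\in D$, then $z\prec y$, and $b$ is the only element of $X'$ above $y$.
So $p=1$ and the arrow would point from $X'$ to $Zb$. Therefore $y\in A$.
Since $a$ is adjacent to all of $C$, we have $z\ne a$. This is case (1).

Suppose next that the arrow replaces $b$ by $y$. Then $b\prec y$ by
\eqref{eq:arrows}. So $y>a$ and $w(y)>w(b)+1=w(a)$, that is, $a\prec y$.
As $Zy$ is a clique, $a\notin Z$. Hence $Z\subset C$ and $Za\to Zy$.
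\end{proof}

\subsubsection{Step 2}

Fix $q\in g(\Om_k(w,U))$. For $Z\in I_k(A)$ define
\[
\nu^*(Z)=\begin{cases}
+&\text{if $a\in Z$, or if $Z\subset C$ and $q(Za)\ne-$},\\
-&\text{otherwise.}
\end{cases}
\]

\begin{lemm}
$\nu^*$ is a cut of $q|_A$.
\end{lemm}
\begin{proof}
The map $Z\mapsto q(Za)$ is a cut of $q|_C$, and on $I_k(C)$ the map $\nu^*$ is
obtained from it by changing zeros to $+$. So the conditions inside $C$ hold.
An arrow of $I_k(A)$ that involves a clique containing $a$ joins two such cliques,
and both have the value $+$.
Finally, the sequence in (K1) for $X=Za$ is $(q(Za),\nu^*(Z),+,\dots,+)$.
It begins with $(-,-)$, $(0,+)$ or $(+,+)$, so it is regular.
\end{proof}

\subsubsection{Step 3}

Put $F=\Om_k(w,U)\cap g^{-1}(q)$ and $F^+=\Om_k(w,U\cup E)\cap g^{-1}(q)$.

\begin{lemm}\label{lemm:raise}
Let $\sigma\in F$ have cut $\nu$. Let $\nu'$ be a cut of $q|_A$ with
$\nu\le\nu'\le\max(\nu,\nu^*)$ pointwise. Then the sign map $\sigma'$ assembled from
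$q$ and $\nu'$ belongs to $F$.
\end{lemm}
\begin{proof}
We have $\sigma'\ge\sigma$ pointwise, so every sign $+$ of $\sigma$ is kept.
In particular $\sigma'=+$ on $U$.
The two maps differ only at translates of cliques $Zb$ with $\nu^*(Z)=+$.
If such a $Z$ lies in $C$, then $\sigma(Za)\ne-$. By (S2) for $\sigma$,
\begin{equation}\label{eq:plus}
\sigma(Zy)=+\quad\text{for every arrow }Za\to Zy.
\end{equation}

Raising signs can violate (S2) only at an arrow whose source has been raised.
Consider such an arrow $Zb\to X'$. In case (1) of Lemma \ref{lemm:out}, (S2) holds
because $\nu'$ is a cut. In case (2), it holds because $\sigma'(X')=+$ by
\eqref{eq:plus}.

Condition (S1) is unchanged for packets without a raised term, and it holds for
packets of type (I) because $\nu'$ is a cut.
Consider a packet $P(Zyb)$ of type (II) in which $Zb$ has been raised.
Here $y\in D$, so $a\prec y$. Hence $Z\subset C$, and $Za\to Zy$ is an arrow.
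By \eqref{eq:plus}, the first sign in the packet is $+$.
The second sign was $0$ or $-$, so all later signs are $-$.
The sequence is therefore regular whatever its second term is.
\end{proof}

\begin{prop}\label{prop:retract}
The inclusion $\Om_k(w,U\cup E)\subset\Om_k(w,U)$ is a homotopy equivalence.
\end{prop}
\begin{proof}
Take $q$, $F$ and $F^+$ as above, and let $\chi_0,\dots,\chi_r$ be the cuts of $q|_A$
given by Corollary \ref{coro:sweep}. By Lemma \ref{lemm:raise}, replacing the cut
$\nu$ by $\max(\nu,\min(\nu^*,\chi_i))$ defines a map $h_i\colon F\to F$.
By \eqref{eq:maxmin}, the maps $h_i$ are order-preserving and consecutive ones are
comparable. Each $h_i$ preserves $F^+$, since it only raises signs.
Moreover $h_0=\mathrm{id}$, and $h_r(F)\subset F^+$ because $\nu^*=+$ on the cliques
containing $a$. So $h_r$ is a homotopy inverse of the inclusion $F^+\subset F$.

Both $\Om_k(w,U)$ and $\Om_k(w,U\cup E)$ are closed under refinement.
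Applying Proposition \ref{prop:fiber} to each of them, we conclude that
\[
\{\sigma\in\Om_k(w,U\cup E)\mid g(\sigma)\rge q\}\ \subset\
\{\sigma\in\Om_k(w,U)\mid g(\sigma)\rge q\}
\]
is a homotopy equivalence. This holds for every $q\in g(\Om_k(w,U))$, so the local
criterion finishes the proof.
\end{proof}

\subsubsection{Step 4}

Let $w'$ be obtained from $w$ by exchanging the values at $a+jn$ and $b+jn$ for all
$j\in\Z$. These values are consecutive integers. So the inversions of $w'$ are those
of $w$ other than the translates of $\{a,b\}$.
Thus $\ell(w')=\ell(w)-1$, and the $(k+1)$-cliques of $w'$ are the members of
$I_{k+1}\sm E$.

\begin{lemm}\label{lemm:iso}
Restriction to $I_{k+1}\sm E$ is an isomorphism
$\Om_k(w,U\cup E)\cong\Om_k(w',U\sm E)$.
\end{lemm}
\begin{proof}
Let $\sigma$ be a translation-invariant sign map with $\sigma=+$ on $E$.
We compare the conditions for $w$ with those for $w'$, up to translation.

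The packets and arrows of $w$ that do not involve $E$ are packets and arrows of $w'$.
The only other conditions for $w'$ come from the new arrows $Za\to Zb$ with
$Z\in I_k(C)$. They read
\begin{equation}\label{eq:new}
\sigma(Za)=-\quad\text{or}\quad\sigma(Zb)=+.
\end{equation}
By Lemma \ref{lemm:out}, an arrow of $w$ with source in $E$ has its target in $E$.
Hence every arrow involving $E$ has its target in $E$, and it satisfies (S2).
The packets involving $E$ are the $P(Zab)$ with $Z\in I_k(C)$. Their signs are
$(\sigma(Za),\sigma(Zb),+,\dots,+)$, with $k\ge1$ plus signs at the end.
Such a sequence is regular exactly when \eqref{eq:new} holds.
\end{proof}

By Proposition \ref{prop:retract} and Lemma \ref{lemm:iso}, the poset $\Om_k(w,U)$ is
homotopy equivalent to $\Om_k(w',U\sm E)$, which is contractible by induction.
This completes the proof of Theorem \ref{theo:contractible}.

\section{Proof of Theorem \ref{theo:Baues} and Corollary \ref{coro:applications}}
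\label{sect:proof2}

\subsection{The refinements of a subdivision}

For $m>k$, write $\Om_{k,m}$ for the poset of $k$-subdivisions of the longest element
of $S_m$. The following is the theorem of Sturmfels and Ziegler \cite{SZ} quoted in
the introduction. Their deletion argument takes only a few lines in our notation, so
we include it.

\begin{lemm}\label{lemm:sphere}
$\Om_{k,m}\sm\{\zero\}$ is homotopy equivalent to $S^{m-k-1}$.
\end{lemm}
\begin{proof}
For $m=k+1$ the poset consists of two points. Let $m>k+1$, and apply
Section \ref{sect:forget} with $b=m$ and $A=\{1,\dots,m-1\}$.
Then $g$ maps $\Om_{k,m}$ to $\Om_{k,m-1}$, and the fiber over $q$ is the set of all
cuts of $q$. It contains the constant cut $+$, so it is contractible by
Lemma \ref{lemm:box}.
Let $\Gamma$ be the preimage of $\Om_{k,m-1}\sm\{\zero\}$.
By Proposition \ref{prop:fiber} and the fiber lemma,
$g\colon\Gamma\to\Om_{k,m-1}\sm\{\zero\}$ is a homotopy equivalence.

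The cuts of $\zero$ are constant by \eqref{eq:cut}. So $\Om_{k,m}\sm\{\zero\}$
consists of $\Gamma$ and two maximal elements, whose cuts are constantly $+$ and
constantly $-$. For each of them, $g$ maps the set of its strict refinements
isomorphically onto $\Om_{k,m-1}\sm\{\zero\}$.
Hence $\Om_{k,m}\sm\{\zero\}$ is homotopy equivalent to the suspension of
$\Om_{k,m-1}\sm\{\zero\}$.
\end{proof}

\begin{prop}\label{prop:cell}
Let $\sigma\in\Om_k(w)$, and let $Q_1,\dots,Q_r$ represent its tiles up to
translation. Then the poset of refinements of $\sigma$ is isomorphic to
$\prod_i\Om_{k,|Q_i|}$. The poset of strict refinements of $\sigma$ is homotopy
equivalent to $S^{d(\sigma)-1}$, where $S^{-1}=\emptyset$.
\end{prop}
\begin{proof}
Suppose that $\sigma$ vanishes on two $(k+1)$-cliques with $k$ common elements.
By (S2) they are not joined by an arrow, so their union is a clique.
By (S1), $\sigma$ vanishes on its whole packet.

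Now let $Q$ be a tile, let $Z\subset Q$ with $|Z|=k$, and suppose that $y\notin Q$
and that $Z\cup\{y\}$ is a clique on which $\sigma$ vanishes.
Apply the preceding observation to $Z\cup\{y\}$ and $Z\cup\{x\}$ for each
$x\in Q\sm Z$. It shows that $Q\cup\{y\}$ is a clique, and that
$\sigma(Z'\cup\{y\})=0$ for every $Z'\subset Q$ obtained from $Z$ by exchanging one
element. Repeating this reaches every $k$-subset of $Q$, which contradicts the
maximality of $Q$. Hence distinct tiles have fewer than $k$ common elements.

Every $(k+1)$-clique on which $\sigma$ vanishes therefore lies in a unique tile, and
so does every $(k+2)$-clique on whose packet $\sigma$ vanishes.
Distinct subsets of one tile are not translates of each other, because its elements
are distinct modulo $n$.
By Lemma \ref{lemm:refine}(1), a refinement of $\sigma$ amounts to an independent
choice of a $k$-subdivision of each $Q_i$. This proves the first assertion.
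The second follows from Lemma \ref{lemm:sphere} and the formula for products.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{theo:Baues}]
The zero map satisfies (S1), and it satisfies (S2) exactly when $I_{k+1}$ has no
arrows. An arrow in $I_{k+1}$ is given by $k+2$ integers in which all pairs but one
are inversions, that is, by an occurrence of a pattern from $\Pi_k$.
In case (1), every subdivision is therefore proper, and
Theorem \ref{theo:contractible} applies.
In case (2), $\zero$ is the greatest element of $\Om_k(w)$, and its tiles are the
maximal cliques of size greater than $k$. Now use Proposition \ref{prop:cell}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:applications}]
Build the order complex of $\Om_k(w)$ by adding its elements along a linear
extension. By Proposition \ref{prop:cell}, adding $\sigma$ attaches a cone over a
subcomplex homotopy equivalent to $S^{d(\sigma)-1}$.
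This changes the Euler characteristic by $(-1)^{d(\sigma)}$.
Part (2) thus follows from Theorem \ref{theo:contractible}.

The poset $\Om_{k,k+1}$ is the face poset of a segment. The poset $\Om_{k,k+2}$
consists of the regular sequences of length $k+2$, and it is the face poset of a
$(2k+4)$-gon. By Proposition \ref{prop:cell}, the subdivisions with $d\le2$ are
closed under refinement, and they form the face poset of the flip graph with its
squares and $(2k+4)$-gons filled in. Choose the linear extension so that these
subdivisions come first. Every later cone is attached along a simply connected
subcomplex, so it changes neither the number of components nor the fundamental
group. Part (1) now follows from Theorem \ref{theo:contractible}.
\end{proof}

\end{document}
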